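\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{letterthm}{Theorem}
\newenvironment{mainthm}[1]
  {\renewcommand\theletterthm{#1}\letterthm}{\endletterthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\fm{\mathfrak m}
\newcommand\sfZ{\mathsf Z}
\newcommand\ext{\mathcal{E}xt}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\coker{coker}

\begin{document}
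\title[Quot schemes of reflexive sheaves]{Quot schemes of reflexive sheaves on 3-folds:\\ a short proof of the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be a torus equivariant rank 2 reflexive sheaf on $\C^3$. A formula of Gholampour, Kool, and Young expresses the generating function of Euler characteristics of Quot schemes of points of $\cR$ as the square of the MacMahon function times the generating function of 3D partitions in a box. The known proofs use motivic Hall algebras or the double dimer model. We prove the formula, and its extension to any rank, by induction on the length of $\ext^1(\cR,\cO)$. The inductive step uses only local duality and the equality $\dim V+\dim V^\perp=\dim N$ for a subspace $V\subset N$.

As an application, we compute the Euler characteristics of moduli spaces of rank 2 stable sheaves on $\PP^3$ with $c_1=-1$ and $c_2=1,2$. For $c_2=2$ we find a term missing from the earlier formula.
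\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cF$ be a coherent sheaf on a smooth complex 3-fold $X$, and let $\Quot_X(\cF,n)$ be the scheme of its 0-dimensional quotients of length $n$. We are interested in the series
\[
\sfZ_X(\cF)=\sum_{n\ge0}e(\Quot_X(\cF,n))\,q^n,
\]
where $e$ is the topological Euler characteristic. On $\C^3$, the quotients of $\cO$ fixed by the torus $T=(\C^*)^3$ correspond to 3D partitions, so $\sfZ_{\C^3}(\cO)$ is the MacMahon function $M(q)=\prod_{k>0}(1-q^k)^{-k}$. The case of ideal sheaves of Cohen--Macaulay curves is the local DT/PT correspondence of J.~Stoppa and R.~P.~Thomas \cite{ST}. The case of rank 2 reflexive sheaves arose in the work of A.~Gholampour, M.~Kool, and B.~Young \cite{GKY} on moduli of stable sheaves on toric 3-folds.

A $T$-equivariant rank 2 reflexive sheaf on $\C^3$ which is singular, i.e.\ not locally free, is determined up to a character by three positive integers $v_1,v_2,v_3$ (Section \ref{toric}). Our goal is a short proof of the following result, which is \cite[Thm.~A]{GKY}.

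\begin{mainthm}{A}\label{A}
Let $\cR$ be a singular $T$-equivariant rank 2 reflexive sheaf on $\C^3$ with associated integers $v_1,v_2,v_3$. Then
\[
\sfZ_{\C^3}(\cR)=M(q)^2\prod_{i=1}^{v_1}\prod_{j=1}^{v_2}\prod_{k=1}^{v_3}\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}.
\]
\end{mainthm}

In \cite{GKY} the proof is outlined and deferred to other papers. Two approaches are known:
\begin{itemize}
\item Gholampour and Kool \cite{GK2} use the Serre correspondence and a calculation in D.~Joyce's motivic Hall algebra, modelled on \cite{ST}. In \cite{GK3} they extend the result to torsion free sheaves of homological dimension $\le1$ and any rank. For stable sheaves, S.~Beentjes and A.~Ricolfi \cite{BR} give another Hall algebra argument.
\item T.~Benko and Young \cite{BY} match the components of the $T$-fixed locus with tripartite double dimer configurations. They then apply the condensation theorems of H.~Jenne \cite{Jen} and E.~Kuo \cite{Kuo}.\footnote{The paper \cite{BY} is an extended abstract. The combinatorial proof outlined in \cite{GKY} also goes through double dimers, but ends with a vertex operator calculation.}
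\end{itemize}

Our proof needs no stacks, wall-crossing, or dimers, and no description of the $T$-fixed quotients of $\cR$. It is an induction in which the rank goes up while the singularity gets smaller, so we prove a statement in every rank. Let $A=\C[\![x_1,x_2,x_3]\!]$. For a finitely generated $A$-module $F$, let $\sfZ(F)$ be the generating function of Euler characteristics of its varieties of submodules of finite colength.

\begin{mainthm}{A$'$}\label{Aprime}
For any reflexive $A$-module $F$ of rank $r$,
\[
\sfZ(F)=M(q)^r\,\sfZ(\Ext^1(F,A)).
\]
\end{mainthm}

The statement is the punctual form of the reflexive case of \cite[Thm.~1.1]{GK3}. Theorem \ref{A} is the case $\Ext^1(F,A)=A/(x_1^{v_1},x_2^{v_2},x_3^{v_3})$.

Here is the argument. The vector space $N=\Ext^1(F,A)$ is finite dimensional. Each non-zero $\xi\in N$, and each non-zero functional $\eta$ on $N$, gives a reflexive module of rank $r+1$ with smaller $\Ext^1$. A submodule $G\subset F$ and an ideal $I\subset A$ of finite colength determine a subspace $V\subset N$. The pair $(G,I)$ lifts to the module given by $\xi$ exactly when $\xi\in V$, and to the module given by $\eta$ exactly when $\eta\in V^\perp$. Hence integrating over $\PP(N)$ and $\PP(N^\vee)$ counts every pair $\dim N$ times. This is a recursion for $\sfZ(F)$. Letting $V$ run over the submodules of $N$ instead gives the same recursion for $\sfZ(N)$.

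This way of counting comes from cluster algebras. Lemma \ref{lift} is an argument of P.~Caldero and F.~Chapoton \cite{CC}. The recursion \eqref{recF}, and its proof by orthogonal subspaces, are modelled on the multiplication formulae of Caldero and B.~Keller \cite{CK}, C.~Geiss, B.~Leclerc, and J.~Schr\"oer \cite{GLS}, and Y.~Palu \cite{Pal}; see also \cite{KPQ}. Shrinking $\Ext^1(F,A)$ by an extension with $A$ goes back to J.-P.~Serre. What appears to be new is that these ideas combine into an induction which determines $\sfZ(F)$. We do not use the results of these papers. The whole proof is in Section \ref{main}.

In Section \ref{appl} we extend Theorem \ref{Aprime} to modules of projective dimension $\le1$ and apply it to $\PP^3$. Let $\cM(c_2,c_3)$ be the moduli space of rank 2 $\mu$-stable torsion free sheaves on $\PP^3$ with Chern classes $-1,c_2,c_3$, and put $\sfZ_{c_2}(q)=\sum_{c_3}e(\cM(c_2,c_3))\,q^{c_3}$.

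\begin{mainthm}{B}\label{B}
We have
\begin{align*}
\sfZ_1(q)&=4(q^{-1}+q)\,M(q^{-2})^8,\\
\sfZ_2(q)&=12\,\frac{2q^{-4}-q^{-2}+1-4q^2+4q^4+q^6+5q^8}{(1-q^2)^2}\,M(q^{-2})^8.
\end{align*}
\end{mainthm}

The first formula agrees with \cite[Thm.~B]{GKY}. The second corrects the formula stated there, by adding $q^4+q^6$ to the numerator (Remark \ref{missing}).\footnote{All references to \cite{GKY} are to the arXiv version.}

\medskip
\noindent\textbf{Notation.} All $A$-modules are finitely generated, and $\fm\subset A$ is the maximal ideal. For a finite dimensional vector space $N$, we write $N^\vee$ for its dual, $\PP(N)$ for its space of lines, and $V^\perp$ for the annihilator of a subspace $V$ of $N$ or $N^\vee$. If $N$ is an $A$-module, then so is $N^\vee$, by $(a\eta)(\xi)=\eta(a\xi)$.

\section{Quot schemes of reflexive modules}\label{main}

In this section we prove Theorems \ref{Aprime} and \ref{A}. Sections \ref{gen} and \ref{dual} collect standard material, and the induction takes place in Sections \ref{two} and \ref{ind}.

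\subsection{Generating functions}\label{gen}

Let $F$ be an $A$-module. A submodule of colength $n$ contains $\fm^nF$. These submodules therefore form a closed subvariety $\Quot(F,n)$ of a Grassmannian of $F/\fm^nF$. We set
\[
\Quot(F)=\bigsqcup_{n\ge0}\Quot(F,n),\qquad \sfZ(F)=\sum_{n\ge0}e(\Quot(F,n))\,q^n.
\]
Similarly, let $S\subset\Quot(F')\times\Quot(F'')$ be a subset whose part $S_n$ of total colength $n$ is constructible for each $n$. Then we set $\sfZ(S)=\sum_n e(S_n)q^n$.

We use Fubini's theorem for Euler characteristics \cite{Mac}: for a constructible map $f:Y\to B$, the function $b\mapsto e(f^{-1}(b))$ is constructible and
\[
e(Y)=\int_B e(f^{-1}(b))\,de.
\]
Here $\int_B g\,de=\sum_k k\,e(g^{-1}(k))$. Power series are integrated coefficientwise.

\begin{lemma}\label{lift}
Let $0\to F'\to E\xrightarrow{\pi}F''\to0$ be an extension with class $\epsilon\in\Ext^1(F'',F')$. Then
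\[
\sfZ(E)=\sfZ\big\{(G',G'')\in\Quot(F')\times\Quot(F''):\ \epsilon\text{ maps to }0\text{ in }\Ext^1(G'',F'/G')\big\}.
\]
In particular, $\sfZ(F'\oplus F'')=\sfZ(F')\sfZ(F'')$.
\end{lemma}

\begin{proof}
The map $K\mapsto(K\cap F',\pi(K))$ on $\Quot(E)$ is constructible and preserves total colength. Its fibre over $(G',G'')$ is the space of splittings of
\[
0\longrightarrow F'/G'\longrightarrow\pi^{-1}(G'')/G'\longrightarrow G''\longrightarrow0.
\]
The class of this extension is the image of $\epsilon$. If it is non-zero, the fibre is empty. If it is zero, the fibre is an affine space under $\Hom(G'',F'/G')$ and has Euler characteristic 1.
\end{proof}

Recall that $e(Y)=e(Y^T)$ for a variety $Y$ with an action of $T$. The $T$-fixed ideals of finite colength in $A$ are monomial, so they correspond to 3D partitions. MacMahon's formulae for all 3D partitions, and for those in a box \cite[Sect.~7.20, 7.21]{Sta}, thus read
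\begin{equation}\label{macmahon}
\sfZ(A)=M(q),\qquad
\sfZ\big(A/(x_1^{v_1},x_2^{v_2},x_3^{v_3})\big)=\prod_{i=1}^{v_1}\prod_{j=1}^{v_2}\prod_{k=1}^{v_3}\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}.
\end{equation}
Now let $\cF$ be a $T$-equivariant coherent sheaf on $X=\C^3$ or $\PP^3$. A $T$-fixed quotient of finite length is supported on $X^T$, so in terms of completed stalks
\begin{equation}\label{local}
\sfZ_X(\cF)=\prod_{P\in X^T}\sfZ(\widehat{\cF}_P).
\end{equation}

\subsection{Local duality}\label{dual}

Let $Q$ be a module of finite length. By local duality \cite[Sect.~3.5]{BH}, $\Ext^i(Q,A)=0$ for $i\ne3$, and $\Ext^3(Q,A)\cong Q^\vee$ naturally in $Q$. For a bounded complex $G$ of free modules of finite rank, it follows that
\[
R\Hom(Q,G)\cong Q^\vee\otimes G[-3]\cong\Hom(G,Q)^\vee[-3].
\]
Every $A$-module has a finite free resolution. Hence
\begin{equation}\label{serre}
\Ext^2(Q,G)\cong\Ext^1(G,Q)^\vee,
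\end{equation}
naturally in $Q$ and in the object $G$ of the bounded derived category. In particular, for a module $G$ and an ideal $I$ of finite colength,
\begin{equation}\label{ideal}
\Ext^1(I,G)\cong\Ext^2(A/I,G)\cong\Ext^1(G,A/I)^\vee.
\end{equation}
This is natural in $G$ and compatible with inclusions of ideals.

By \cite[Prop.~1.4.1]{BH} and the Auslander--Buchsbaum formula, a module $F$ is reflexive if and only if
\begin{equation}\label{refl}
\Ext^1(F,A)\text{ has finite length}\quad\text{and}\quad\Ext^i(F,A)=0\text{ for all }i\ge2.
\end{equation}
The reader may take \eqref{refl} as the definition. Such a module has a resolution
\begin{equation}\label{res}
0\longrightarrow A^m\xrightarrow{\ \phi\ }A^k\longrightarrow F\longrightarrow0,
\end{equation}
which shows that $\Ext^1(F,A)=\coker\phi^{\mathsf t}$ and $\Ext^1(F,-)=\Ext^1(F,A)\otimes-$.

\subsection{Two families of extensions}\label{two}

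Fix a reflexive module $F$ of rank $r$ and put $N=\Ext^1(F,A)$. In this section and the next, $(G,I)$ runs over $\Quot(F)\times\Quot(A)$. The maps $G\hookrightarrow F$ and $A\twoheadrightarrow A/I$ define a subspace
\[
V(G,I)=\ker\big(N\longrightarrow\Ext^1(G,A/I)\big)\subset N.
\]

\begin{proposition}\label{xi}
For each $\xi\in N$ there is a reflexive module $E_\xi$ of rank $r+1$ with
\[
\Ext^1(E_\xi,A)\cong N/A\xi,\qquad \sfZ(E_\xi)=\sfZ\{(G,I):\xi\in V(G,I)\}.
\]
\end{proposition}

\begin{proof}
Take the extension $0\to A\to E_\xi\to F\to0$ with class $\xi$. Applying $\Hom(-,A)$ gives $\Ext^1(E_\xi,A)\cong N/A\xi$ and $\Ext^i(E_\xi,A)=0$ for $i\ge2$. So $E_\xi$ satisfies \eqref{refl}. The formula for $\sfZ(E_\xi)$ is Lemma \ref{lift}.
\end{proof}

For $\eta\in N^\vee$, let $d(\eta)=\dim A\eta$. This is also the colength of the submodule $(A\eta)^\perp\subset N$.

\begin{proposition}\label{eta}
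For each $\eta\in N^\vee$ there is a reflexive module $E^\eta$ of rank $r+1$ with
\[
\Ext^1(E^\eta,A)\cong(A\eta)^\perp,\qquad q^{d(\eta)}\,\sfZ(E^\eta)=\sfZ\{(G,I):\eta\in V(G,I)^\perp\}.
\]
\end{proposition}

\begin{proof}
For any ideal $I$ of finite colength we have $\Ext^1(F,A/I)=N/IN$. So \eqref{ideal} identifies
\[
\Ext^1(I,F)=(IN)^\perp\subset N^\vee,
\]
and restriction to a smaller ideal becomes an inclusion of subspaces of $N^\vee$. Let $J=\{a\in A:a\eta=0\}$, an ideal of colength $d(\eta)$. Then $\eta\in(JN)^\perp$ is the class of an extension
\begin{equation}\label{Eeta}
0\longrightarrow F\longrightarrow E^\eta\longrightarrow J\longrightarrow0.
\end{equation}

For $i\ge1$, the module $\Ext^i(J,A)=\Ext^{i+1}(A/J,A)$ is $(A/J)^\vee$ if $i=2$ and zero otherwise. Applying $\Hom(-,A)$ to \eqref{Eeta} therefore gives $\Ext^i(E^\eta,A)=0$ for $i\ge3$ and an exact sequence
\[
0\longrightarrow\Ext^1(E^\eta,A)\longrightarrow N\xrightarrow{\ \delta\ }(A/J)^\vee\longrightarrow\Ext^2(E^\eta,A)\longrightarrow0.
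\]
Up to sign, $\delta(\xi)$ is the composition of $\eta\in\Ext^2(A/J,F)$ with $\xi:F\to A[1]$. By naturality of \eqref{serre} with respect to $\xi$, this is the functional $a\mapsto\eta(a\xi)$. In other words, $\pm\delta$ is the transpose of the injection $A/J\to N^\vee$, $a\mapsto a\eta$. So $\delta$ is surjective with kernel $(A\eta)^\perp$. This computes $\Ext^1(E^\eta,A)$ and shows that $E^\eta$ satisfies \eqref{refl}.

By Lemma \ref{lift}, $q^{d(\eta)}\sfZ(E^\eta)$ is the generating function of the pairs $(G,I)$ such that $I\subset J$ and $\eta\in\Ext^1(I,F)$ maps to zero in $\Ext^1(I,F/G)$. The factor $q^{d(\eta)}$ converts colength in $J$ into colength in $A$. By exactness, the second condition says that $\eta$ is in the image of
\[
\Ext^1(I,G)\longrightarrow\Ext^1(I,F)\subset N^\vee.
\]
By \eqref{ideal}, this map is the transpose of $N\to\Ext^1(G,A/I)$, so its image is $V(G,I)^\perp$. Finally, the condition $I\subset J$ is implied by $\eta\in V(G,I)^\perp$, because $IN\subset V(G,I)$.
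\end{proof}

\begin{remark}\label{constr}
For fixed colengths, the conditions $\xi\in V(G,I)$ and $\eta\in V(G,I)^\perp$ define constructible sets of triples $(G,I,\xi)$ and $(G,I,\eta)$. To see this, use \eqref{res} to lift $\xi$ to a map $\tilde\xi:A^m\to A$ depending $\C$-linearly on $\xi$. A point of $\Quot(E_\xi,n)$ is then a point $K\in\Quot(A^k\oplus A,n)$ containing the image of $(\phi,-\tilde\xi)$. This is a closed condition on $(K,\xi)$. The first set of triples is the image of this closed set under the map in the proof of Lemma \ref{lift}. The complement of the second set is the projection of $\{(G,I,\xi,\eta):\xi\in V(G,I),\ \eta(\xi)\ne0\}$. Both are constructible by Chevalley's theorem.
\end{remark}

\subsection{Induction on the length}\label{ind}

\begin{proof}[Proof of Theorem \ref{Aprime}]
We use induction on $\ell=\dim N$, for all ranks at once. If $\ell=0$, then $\Ext^1(F,-)=0$, so $F$ is free. In this case $\sfZ(F)=M(q)^r$ by Lemma \ref{lift} and \eqref{macmahon}.

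Let $\ell>0$. Every subspace $V\subset N$ satisfies
\begin{equation}\label{key}
\ell=\dim V+\dim V^\perp=e(\PP(V))+e(\PP(V^\perp)).
\end{equation}
We integrate \eqref{key} over two families of subspaces, with weight $q^{\text{colength}}$, and exchange the order of integration.

First let $V=V(G,I)$, with $(G,I)$ running over $\Quot(F)\times\Quot(A)$. Remark \ref{constr} justifies the exchange, and Propositions \ref{xi} and \ref{eta} give
\begin{equation}\label{recF}
\ell\,\sfZ(F)\,M(q)=\int_{[\xi]\in\PP(N)}\sfZ(E_\xi)\,de+\int_{[\eta]\in\PP(N^\vee)}q^{d(\eta)}\,\sfZ(E^\eta)\,de.
\end{equation}

Next let $V$ run over $\Quot(N)$. For a submodule $V$, the condition $\xi\in V$ means $A\xi\subset V$, and the condition $\eta\in V^\perp$ means $V\subset(A\eta)^\perp$. Hence
\begin{equation}\label{recN}
\ell\,\sfZ(N)=\int_{[\xi]\in\PP(N)}\sfZ(N/A\xi)\,de+\int_{[\eta]\in\PP(N^\vee)}q^{d(\eta)}\,\sfZ\big((A\eta)^\perp\big)\,de.
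\end{equation}

For non-zero $\xi$ and $\eta$, the modules $N/A\xi$ and $(A\eta)^\perp$ have length less than $\ell$. By induction,
\[
\sfZ(E_\xi)=M(q)^{r+1}\sfZ(N/A\xi),\qquad\sfZ(E^\eta)=M(q)^{r+1}\sfZ\big((A\eta)^\perp\big).
\]
Comparing \eqref{recF} and \eqref{recN} gives $\ell\,\sfZ(F)M(q)=\ell\,M(q)^{r+1}\sfZ(N)$. Now divide by $\ell\,M(q)$.
\end{proof}

\subsection{The equivariant rank 2 case}\label{toric}

We recall how the integers $v_i$ are defined. By A.~Klyachko's classification \cite{Kly, Per}, a $T$-equivariant rank 2 reflexive sheaf $\cR$ on $\C^3$ is given by three filtrations of $\C^2$. After tensoring by a character,
\[
H^0(\cR)=\bigoplus_{k\in\Z^3}\big(R_1(k_1)\cap R_2(k_2)\cap R_3(k_3)\big)\,x^k,\qquad
R_i(j)=\begin{cases}0&j<-v_i,\\ p_i&-v_i\le j<0,\\ \C^2&j\ge0,\end{cases}
\]
for integers $v_i\ge0$ and lines $p_i\subset\C^2$. If at most two distinct lines occur, one basis of $\C^2$ splits all three filtrations and $\cR$ is free. So for singular $\cR$, all $v_i$ are positive and the $p_i$ are distinct.

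\begin{proof}[Proof of Theorem \ref{A}]
Choose non-zero vectors $e_i\in p_i$ with $e_1+e_2+e_3=0$. The sections $g_i=e_ix_i^{-v_i}$ give a complex
\begin{equation}\label{pres}
0\longrightarrow\cO\xrightarrow{(x_1^{v_1},\,x_2^{v_2},\,x_3^{v_3})}\cO^{\oplus3}\xrightarrow{(g_1,\,g_2,\,g_3)}\cR\longrightarrow0.
\end{equation}
Consider its part of weight $k$. If all $k_i\ge0$, it is $0\to\C\to\C^3\to\C^2\to0$. If $-v_i\le k_i<0$ for one $i$ and the other two entries are non-negative, it is $0\to0\to\C\to p_i\to0$. In all other cases it is zero. Hence \eqref{pres} is exact, and
\[
\Ext^1(\widehat\cR_0,A)\cong A/(x_1^{v_1},x_2^{v_2},x_3^{v_3}).
\]
The formula follows from \eqref{local}, Theorem \ref{Aprime}, and \eqref{macmahon}.
\end{proof}

\begin{example}
Let $v_1=v_2=v_3=1$. Then $N=\C$, and $E_\xi$, $E^\eta$ are free for non-zero $\xi,\eta$. The extensions $0\to A\to A^3\to F\to0$ and $0\to F\to A^3\to\fm\to0$ are the two halves of the Koszul resolution of $\fm$. Equation \eqref{recF} becomes $\sfZ(F)M(q)=M(q)^3+qM(q)^3$.
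\end{example}

\section{Applications}\label{appl}

In this section we remove the reflexivity hypothesis from Theorem \ref{Aprime} and deduce Theorem \ref{B}. None of this is needed for Theorem \ref{A}.

\subsection{Projective dimension one}

The following corollary contains the punctual forms of \cite[Thm.~1.1]{GK3} and of the DT/PT correspondence of \cite{ST}.

\begin{corollary}\label{transpose}
For any homomorphism $\phi:A^m\to A^k$,
\[
\sfZ(\coker\phi)=M(q)^{k-m}\,\sfZ(\coker\phi^{\mathsf t}).
\]
In particular, Theorem \ref{Aprime} holds for all modules of projective dimension $\le1$.
\end{corollary}

\begin{proof}
Let $F=\coker\phi$ and $N=\coker\phi^{\mathsf t}$, and fix $n\ge1$. Let $F'$ be the cokernel of the injective map
\[
(\phi,x_1^n,x_2^n,x_3^n):A^m\longrightarrow A^k\oplus A^m\oplus A^m\oplus A^m.
\]
Then $N'=\Ext^1(F',A)=N/(x_1^n,x_2^n,x_3^n)N$ has finite length. So $F'$ is reflexive, and $\sfZ(F')=M(q)^{k+2m}\sfZ(N')$. Modulo $\fm^n$, the modules $F'$ and $N'$ agree with $F\oplus A^{3m}$ and $N$. Since $\sfZ(E)$ modulo $q^{n+1}$ depends only on $E/\fm^nE$, we get
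\[
\sfZ(F)M(q)^{3m}\equiv M(q)^{k+2m}\,\sfZ(N)\pmod{q^{n+1}}.
\]
This holds for every $n$.
\end{proof}

\subsection{Rank 2 sheaves on projective 3-space}

We use the following description of $T$-fixed sheaves on $\PP^3$ from \cite{Koo, GK1}. A $T$-fixed $\mu$-stable sheaf has an equivariant structure, unique up to a character. An equivariant rank 2 reflexive sheaf has a pair $(v_i,p_i)$ as in Section \ref{toric} for each plane $\{x_i=0\}$, $0\le i\le3$, where $p_i$ is omitted if $v_i=0$. Put
\[
w=\sum_iv_i,\qquad w_p=\sum_{i:\,p_i=p}v_i\quad(p\in\PP^1).
\]
The $T$-fixed $\mu$-stable reflexive sheaves $\cR$ with $c_1=-1$ correspond bijectively to such data, up to $\mathrm{PGL}(2,\C)$, with $w$ odd and $2w_p<w$ for all $p$. They satisfy
\begin{equation}\label{c2}
4c_2(\cR)-1=\sum_pw_p(w-2w_p).
\end{equation}
Moreover, $c_3(\cR)$ is the length of $\ext^1(\cR,\cO)$ \cite[Prop.~2.6]{Har}.

\begin{proof}[Proof of Theorem \ref{B}]
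A torsion free sheaf $\cF$ is $\mu$-stable if and only if its reflexive hull $\cR$ is, and then the automorphisms of $\cR$ are scalars. So the points of $\cM(c_2,c_3)^T$ correspond bijectively to the $T$-invariant subsheaves $\cF$, with these Chern classes, of the sheaves $\cR$ above. The quotient $\cR/\cF$ has dimension $\le1$, and its 1-cycle has degree $c_2-c_2(\cR)$. Passing to a subsheaf of colength $n$ lowers $c_3$ by $2n$, so we write $t=q^{-2}$.

\smallskip
\noindent\textbf{Step 1: the hulls.} Suppose $c_2(\cR)\le2$. Then \eqref{c2} gives $w\le7$. Stability excludes $w=1$, and $w=7$ would force all non-zero $w_p$ to equal 3, which is impossible. For $w=3$ the non-zero $w_p$ are $1,1,1$ and $c_2(\cR)=1$. For $w=5$ they must be $1,2,2$ and $c_2(\cR)=2$. Up to permuting the coordinates, this leaves three types:
\begin{enumerate}
\item[(i)] $v=(0,1,1,1)$. There are 4 such sheaves, with $c_2=c_3=1$ and one singularity, of type $(1,1,1)$.
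\item[(ii)] $v=(0,1,2,2)$. There are 12 such sheaves, with $c_2=2$, $c_3=4$, and one singularity, of type $(1,2,2)$.
\item[(iii)] $v=(1,1,1,2)$ with $p_0=p_1$. There are 12 such sheaves, with $c_2=2$, $c_3=4$, and two singularities, both of type $(1,1,2)$.
\end{enumerate}

\smallskip
\noindent\textbf{Step 2: 0-dimensional quotients.} By \eqref{local} and Theorem \ref{A}, type (i) gives $\sfZ_1(q)=4q(1+t)M(t)^8$. In the same way, types (ii) and (iii) contribute
\begin{equation}\label{points}
12\,q^4\big[(1+t+2t^2+t^3+t^4)+(1+t+t^2)^2\big]M(t)^8
\end{equation}
to $\sfZ_2(q)$.

\smallskip
\noindent\textbf{Step 3: 1-dimensional quotients.} It remains to count the sheaves $\cF$ with $c_2=2$ and hull of type (i). By symmetry we take $v_0=0$ and multiply by 4. As in \eqref{pres},
\[
\cR=\coker\big((x_1,x_2,x_3):\cO(-2)\to\cO(-1)^{\oplus3}\big).
\]
It has generators $g_1,g_2,g_3$ and is singular at $P=(1:0:0:0)$. The quotient of $\cR/\cF$ by its maximal 0-dimensional subsheaf is $\cO_L(k)$, for a coordinate line $L$ and some $k$. Thus $\cF$ has finite colength in exactly one $T$-invariant subsheaf of the form
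\[
\cF_0=\ker\big(\cR\twoheadrightarrow\cO_L(k)\big).
\]
If $h$ is the hyperplane class, then $c(\cO_L(k))=1-h^2+2(k-1)h^3$, so $c_3(\cF_0)=2-2k$. Since $\cR$ and $\cO_L$ have homological dimensions 1 and 2, the sheaf $\cF_0$ has homological dimension $\le1$. By \eqref{local} and Corollary \ref{transpose}, its subsheaves of finite colength contribute
\[
q^{2-2k}\,M(t)^8\cdot\sfZ_{\PP^3}\big(\ext^1(\cF_0,\cO)\big)\big|_{q\mapsto t}.
\]
Away from $P$, we have $\ext^1(\cF_0,\cO)\cong\ext^2(\cO_L(k),\cO)$, a line bundle on $L$. So each $T$-fixed point of $L\setminus\{P\}$ gives a factor $1/(1-t)$.

\smallskip
\noindent\emph{Case 1: $P\notin L$.} There are three such lines; take $L=\{x_0=x_1=0\}$. Then $\cR|_L=\cO_L(-1)\oplus\cO_L$, where the summands are generated by $g_1$ and by $g_2,g_3$. The subgroup scaling $x_1$ fixes $L$ pointwise and acts on the summands with different weights. Hence the invariant line bundle quotients are the two projections, with $k=-1$ and $k=0$. Near $P$ we have $\cF_0=\cR$, which gives a factor $1+t$. The total contribution is
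\begin{equation}\label{case1}
12\,(q^4+q^2)\,\frac{1+t}{(1-t)^2}\,M(t)^8.
\end{equation}

\smallskip
\noindent\emph{Case 2: $P\in L$.} There are three such lines; take $L=\{x_2=x_3=0\}$. Then $\cR|_L=\cO_P\oplus\cO_L(-1)\oplus\cO_L(-1)$, with summands generated by $g_1,g_2,g_3$. Scaling $x_2$ shows that there are again two invariant line bundle quotients. Both have $k=-1$, and they are exchanged by symmetry. For the one killing $g_1$ and $g_2$, the stalk of $\cF_0$ at $P$ is generated by $g_1$, $g_2$, $g=x_2g_3$, with the single relation
\[
x_1x_2\,g_1+x_2^2\,g_2+x_3\,g=0.
\]
So the completed stalk of $\ext^1(\cF_0,\cO)$ at $P$ is $A/(x_1x_2,x_2^2,x_3)$. Its monomial quotients of finite length have basis $\{1,\dots,x_1^{j-1}\}$ with $j\ge0$, or $\{1,\dots,x_1^{j-1},x_2\}$ with $j\ge1$. This gives a factor $(1+t^2)/(1-t)$, and the total contribution is
\begin{equation}\label{case2}
24\,q^4\,\frac{1+t^2}{(1-t)^2}\,M(t)^8.
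\end{equation}

\smallskip
Adding \eqref{points}, \eqref{case1}, and \eqref{case2}, we obtain
\[
\sfZ_2(q)=12\,q^4\,\frac{5+t+4t^2-4t^3+t^4-t^5+2t^6}{(1-t)^2}\,M(t)^8,
\]
which is the stated formula.
\end{proof}

\begin{remark}\label{missing}
The computation in \cite[Ex.~3.8]{GKY} contains \eqref{points}, \eqref{case2}, and the term of \eqref{case1} with $q^4$. It does not contain the term of \eqref{case1} with $q^2$. That term comes from the 12 $T$-fixed sheaves $\ker(\cR\twoheadrightarrow\cO_L)$ with $P\notin L$, which lie in $\cM(2,2)$, and from their subsheaves. In particular, $e(\cM(2,2))$ is $612$ rather than $600$.
\end{remark}

\end{document}
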